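\documentclass[abstract]{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}[3][]{\frac{\delta_{#1} {#2}}{\delta {#3}}}
\newcommand{\der}[2]{\frac{\partial {#1}}{\partial {#2}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the Derivation of the \\ Multi-Time Euler-Lagrange Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Suris and Vermeeren that describes the critical fields of a Lagrangian two-form of arbitrary order. Integration by parts in one variable is treated as a division with remainder. The three families of multi-time Euler-Lagrange equations are then quotients and remainders of a single equation, and they supply an explicit primitive for the variation of the two-form. The same division gives a short proof that the potential Korteweg-de Vries hierarchy is pluri-Lagrangian.
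\end{abstract}

\section{Introduction}

A pluri-Lagrangian problem asks for fields that make the integral of a Lagrangian form $\cL$ stationary on all surfaces at once. The idea originates in the work of Lobb and Nijhoff on lattice equations \cite{LN}. This note is concerned with the two main results of Suris and Vermeeren \cite{SV} on its continuous version.
\begin{itemize}
\item The first is general. For a two-form of any order, the solutions of the problem are characterized by three families of \emph{multi-time Euler-Lagrange equations} (Theorem \ref{thm-2} below). This extends results of Suris on first order one-forms \cite{S1} and second order two-forms \cite{S2}. The proof in \cite{SV} approximates a smooth surface by stepped surfaces, reduces these to corners with three faces, and collects the boundary terms on the edges and at the vertex of a corner.

\item The second is an application. For an explicit two-form, these equations amount to the potential Korteweg-de Vries (PKdV) hierarchy (Theorem \ref{thm-kdv} below). In \cite{SV} they are examined family by family.
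\end{itemize}

Later work has shortened both arguments by means of the equation $\delta \d \cL = 0$, whose necessity was already deduced from Stokes' theorem in \cite{SV}.
\begin{itemize}
\item \emph{Equivalence with $\delta\d\cL = 0$.} Sleigh, Nijhoff and Caudrelier \cite[Appendix A]{SNC1} show that this equation is equivalent to the multi-time Euler-Lagrange equations, for forms of any degree. They attribute the first derivation in this generality to Vermeeren's thesis \cite{V1}. The shortest version known to us is \cite[Appendix A]{SNC2}. It uses two multi-index identities. One expresses variational derivatives of $\d\cL$ through those of $\cL$, and the other recovers partial derivatives from variational ones.

\item \emph{Return to the variational problem.} To pass from $\delta\d\cL = 0$ to stationarity on a given surface, one localizes the variation and completes a small piece of the surface to the boundary of a three-manifold, as done by Petrera and Vermeeren \cite[Section 3]{PV}.

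\item \emph{Double zeros.} If $\d\cL$ vanishes to second order on the solutions of a hierarchy, then these solutions are critical \cite{PV,SNC1}. Yanagida \cite[Section 2.2]{Y} gives a concise account of this argument and its converse for two PKdV flows. For more flows, the argument of \cite{PV,SNC1} has to transfer a double zero from the $x$-derivative of a function to the function itself.
\end{itemize}

Our goal is to obtain both theorems from Stokes' theorem and a lemma about one direction at a time: a vertical one-form can be divided by a total derivative $\D_i$, with a unique quotient and remainder. No computation with multiple sums is left. For the converse part of Theorem \ref{thm-2} we do not go back to $\delta\d\cL = 0$. Instead we read off a primitive of $\delta\cL$ from the equations, so that surfaces need not be approximated, localized or completed. In Theorem \ref{thm-kdv}, the step from two flows to any number of flows is one division by $\D_x$.

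The ingredients have precedents. The lemma is classical integration by parts. In components, our identities \eqref{master} are those of \cite{SNC2}, and the expansion \eqref{expansion} occurs in the proof of Noether's theorem in \cite{PV}. That critical fields are those on which $\delta\cL$ is locally exact appears in \cite{V2}, and is related to the exactness of the interior rows of the variational bicomplex \cite{Anderson,Takens}. What we contribute is the use of quotient and remainder as commuting operators, and the proofs that result from it.

\section{Pluri-Lagrangian systems}

\subsection{Definition}

A \emph{field} is a smooth function $u$ on the \emph{multi-time} $\RR^N$, $N \ge 2$, with coordinates $t_1,\ldots,t_N$. Its partial derivatives $u_I$ are labelled by multi-indices $I$. As in \cite{SV}, $Ii^\alpha$ is $I$ with its $i$-th entry raised by $\alpha$, and $I \not\ni i$ means that this entry is zero. A \emph{differential function} $f$ is a smooth function of finitely many of the $u_I$. Its value on a field is the function $f[u]$ on $\RR^N$, and its total derivatives are $\D_i f = \sum_I u_{Ii}\, \partial f/\partial u_I$. A \emph{Lagrangian $d$-form} $\cL$ is a $d$-form on $\RR^N$ with differential functions as coefficients.

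\begin{defi}\label{def-critical}
A field $u$ is \emph{critical} for $\cL$, or solves the \emph{pluri-Lagrangian problem}, if
\[ \frac{\d}{\d\varepsilon}\bigg|_{\varepsilon=0} \int_S \cL[u+\varepsilon w] = 0 \]
for every compact oriented $d$-dimensional surface $S \subset \RR^N$ and every smooth function $w$ that vanishes on $\partial S$ together with its derivatives.
\end{defi}

A \emph{vertical one-form} is a finite formal sum $\omega = \sum_I \omega^I \delta u_I$ whose coefficients $\omega^I$ are differential functions. Its value on a field $u$ and a variation $w$ is $\omega[u,w] = \sum_I \omega^I[u]\, w_I$. We set
\[ \delta f = \sum_I \der{f}{u_I}\,\delta u_I, \qquad \D_i \omega = \sum_I \big( (\D_i \omega^I)\,\delta u_I + \omega^I \delta u_{Ii} \big). \]
Then $(\delta f)[u,w]$ is the derivative of $f[u+\varepsilon w]$ at $\varepsilon = 0$, and $(\D_i\omega)[u,w]$ is the $t_i$-derivative of $\omega[u,w]$. In particular, the $\D_i$ commute with each other and with $\delta$.

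Once a field $u$ is fixed, we write $\omega \approx \eta$ if $\omega^I[u] = \eta^I[u]$ on $\RR^N$ for all $I$. This is equivalent to $\omega[u,w] = \eta[u,w]$ for all $w$, because finitely many derivatives of $w$ can be prescribed at any point.

\subsection{Division by a total derivative}

\begin{lemma}\label{lemma-div}
For each $i$, every vertical one-form $\omega$ has a unique decomposition
\begin{equation}\label{division}
\omega = \R_i\omega + \D_i \Q_i \omega
\end{equation}
in which the remainder $\R_i\omega$ contains only $\delta u_I$ with $I \not\ni i$. It is given by
\begin{equation}\label{QR}
\R_i \omega = \sum_{I \not\ni i} s^I \delta u_I, \qquad \Q_i\omega = \sum_I s^{Ii}\, \delta u_I, \qquad \text{where } s^I = \sum_{\alpha \ge 0} (-\D_i)^\alpha \omega^{Ii^\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{rules}
\R_i\D_i = 0, \qquad \Q_i\D_i = \id,
\end{equation}
and $\D_i,\Q_i,\R_i$ commute with $\D_j,\Q_j,\R_j$ for $j \ne i$.
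\end{lemma}

\begin{proof}
With the definitions \eqref{QR}, the coefficient of $\delta u_I$ on the right hand side of \eqref{division} is $s^I + \D_i s^{Ii} = \omega^I$. For uniqueness, let $\eta \neq 0$ and take $I$ with the largest $i$-th entry such that $\eta^I \ne 0$. Then $(\D_i\eta)^{Ii} = \eta^I \neq 0$, so $\D_i\eta$ is not a difference of remainders. Uniqueness applied to $\D_i\omega = 0 + \D_i\omega$ gives \eqref{rules}. Finally, the operators with subscript $i$ only apply $\D_i$ to coefficients and shift or restrict the $i$-th entry of the multi-index. Such operations commute when they belong to different directions.
\end{proof}

The coefficients of $\D_i\omega$, $\Q_i\omega$ and $\R_i\omega$ are linear combinations of those of $\omega$ and their total derivatives. Hence all three operators respect the relation $\approx$.

The variational derivatives in one and in two directions are
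\[ \var[i]{f}{u_I} = \sum_{\alpha\ge0} (-\D_i)^\alpha \der{f}{u_{Ii^\alpha}}, \qquad
\var[ij]{f}{u_I} = \sum_{\alpha,\beta\ge0} (-\D_i)^\alpha(-\D_j)^\beta \der{f}{u_{Ii^\alpha j^\beta}}. \]
The first of these is the $s^I$ of \eqref{QR} for $\omega = \delta f$. Using \eqref{QR} twice, with $i \neq j$, we get
\begin{equation}\label{dictionary}
\begin{gathered}
\R_i\R_j\,\delta f = \sum_{I \not\ni i,j} \var[ij]{f}{u_I}\,\delta u_I, \qquad
\R_i\Q_j\,\delta f = \sum_{I \not\ni i} \var[ij]{f}{u_{Ij}}\,\delta u_I, \\
\Q_i\Q_j\,\delta f = \sum_{I} \var[ij]{f}{u_{Iij}}\,\delta u_I.
\end{gathered}
\end{equation}

\subsection{Multi-time Euler-Lagrange equations for curves}

The case $d=1$ is not needed later, but it shows the method in its plainest form.

\begin{thm}[\cite{SV}]\label{thm-1}
A field is critical for $\cL = \sum_i L_i \,\d t_i$ if and only if, for all $i \ne j$, it satisfies
\[ \var[i]{L_i}{u_I} = 0 \quad \forall I \not\ni i, \qquad\qquad \var[i]{L_i}{u_{Ii}} = \var[j]{L_j}{u_{Ij}} \quad \forall I. \]
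\end{thm}

\begin{proof}
With $\lambda_i = \delta L_i$, the equations say that $\R_i\lambda_i \approx 0$ and $\Q_i\lambda_i \approx \Q_j\lambda_j$. If $u$ is critical, Stokes' theorem on small discs gives $\D_j\lambda_i - \D_i\lambda_j \approx 0$. Applying $\R_i\Q_j$ and $\Q_i\Q_j$ yields the two equations. Conversely, the equations and \eqref{division} give $\lambda_i \approx \D_i\theta$ with $\theta = \Q_1\lambda_1$. The variation of the action is then $\int_S \d(\theta[u,w]) = 0$.
\end{proof}

\subsection{Multi-time Euler-Lagrange equations for two-dimensional surfaces}

Let $\cL = \sum_{i<j} L_{ij}\,\d t_i\wedge\d t_j$, and put $L_{ji} = -L_{ij}$.

\begin{thm}[\cite{SV}]\label{thm-2}
A field is critical for $\cL$ if and only if it satisfies the following equations, in each of which the indices $i,j,k$ that occur are arbitrary and distinct:
\begin{align}
&\var[ij]{L_{ij}}{u_I} = 0 && \forall I \not\ni i,j, \label{EL0}\\
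&\var[ij]{L_{ij}}{u_{Ij}} - \var[ik]{L_{ik}}{u_{Ik}} = 0 && \forall I \not\ni i, \label{EL1}\\
&\var[ij]{L_{ij}}{u_{Iij}} + \var[jk]{L_{jk}}{u_{Ijk}} + \var[ki]{L_{ki}}{u_{Iki}} = 0 && \forall I. \label{EL2}
\end{align}
\end{thm}

\begin{proof}
For $N=2$ the system is just the classical Euler-Lagrange equation of $L_{12}$, so let $N \ge 3$. Put
\[ \lambda_{ij} = \delta L_{ij}, \qquad \mu_{ijk} = \D_k\lambda_{ij} + \D_i\lambda_{jk} + \D_j\lambda_{ki}. \]
The rules \eqref{rules} give
\begin{equation}\label{master}
\begin{aligned}
\R_i\R_j\Q_k\,\mu_{ijk} &= \R_i\R_j\lambda_{ij}, \\
\R_i\Q_j\Q_k\,\mu_{ijk} &= \R_i\Q_j\lambda_{ij} - \R_i\Q_k\lambda_{ik}, \\
\Q_i\Q_j\Q_k\,\mu_{ijk} &= \Q_i\Q_j\lambda_{ij} + \Q_j\Q_k\lambda_{jk} + \Q_k\Q_i\lambda_{ki}.
\end{aligned}
\end{equation}
By \eqref{dictionary}, the coefficients of these three forms are the left hand sides of \eqref{EL0}, \eqref{EL1} and \eqref{EL2}.

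\emph{Necessity.} Let $u$ be critical, and let $B$ be a three-dimensional ball parallel to the coordinate directions $i,j,k$. The sphere $\partial B$ has no boundary, so for every $w$
\[ 0 = \int_{\partial B} \sum_{a<b} \lambda_{ab}[u,w]\,\d t_a\wedge\d t_b = \int_B \mu_{ijk}[u,w]\,\d t_i\wedge\d t_j\wedge\d t_k. \]
As $B$ is arbitrary, $\mu_{ijk} \approx 0$. Now \eqref{master} gives \eqref{EL0}--\eqref{EL2}.

\emph{Sufficiency.} Let $u$ satisfy \eqref{EL0}--\eqref{EL2}. By \eqref{EL1} there are forms $\beta_i$ with $\R_i\Q_j\lambda_{ij} \approx \beta_i$ for all $j \neq i$. Put $\gamma_1 = 0$ and $\gamma_i = \Q_1\Q_i\lambda_{1i}$ for $i>1$. Then $\Q_i\Q_j\lambda_{ij} \approx \gamma_j - \gamma_i$, by definition if $1 \in \{i,j\}$, and by \eqref{EL2} with $k=1$ otherwise. Together with \eqref{EL0}, this gives
\begin{align}
\lambda_{ij} &= (\R_i + \D_i\Q_i)(\R_j + \D_j\Q_j)\lambda_{ij} \label{expansion}\\
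&\approx \D_j\beta_i - \D_i\beta_j + \D_i\D_j(\gamma_j - \gamma_i) \notag\\
&= \D_i\theta_j - \D_j\theta_i, \qquad \text{where } \theta_i = \D_i\gamma_i - \beta_i. \notag
\end{align}
By Stokes' theorem, the variation of the action on any surface $S$ is therefore
\[ \int_S \sum_{i<j} \lambda_{ij}[u,w]\,\d t_i\wedge\d t_j = \int_{\partial S} \sum_i \theta_i[u,w]\,\d t_i. \]
This is zero because $w$ and its derivatives vanish on $\partial S$.
\end{proof}

\begin{remark}
The proof is insensitive to the conventions in Definition \ref{def-critical}. If $\cL$ has order $n$, then $\theta_i[u,w]$ contains only derivatives of $w$ of order less than $n$, so only those need to vanish on $\partial S$. Closed surfaces can be avoided: write $w$ as a sum of two functions, each vanishing near some point of $\partial B$, and in each case remove a small cap. Finally, $S$ may be piecewise smooth and $B$ may be a cube. Thus stationarity on stepped surfaces implies stationarity on all surfaces, which is the approximation lemma of \cite{SV} for $d=2$.
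\end{remark}

\section{The KdV hierarchy}

In this section and the next the field is called $v$. We write $x = t_1$ and denote $\D_x = \D_1$ by a prime. The equation
\begin{equation}\label{resolvent}
GG'' - \tfrac12 (G')^2 + \big(2v_x - \tfrac12 z^2\big) G^2 = -\tfrac18, \qquad G = \sum_{k\ge0} g_k z^{-2k-1}, \qquad g_0 = \tfrac12,
\end{equation}
recursively determines polynomials $g_k$ in $v_x, v_{xx}, \ldots$, beginning with $g_1 = v_x$ and $g_2 = v_{xxx} + 3v_x^2$.\footnote{In \cite{SV} the constant is printed as $\frac18$. The polynomials listed there correspond to $-\frac18$.} The \emph{PKdV hierarchy} consists of the equations $v_{t_k} = g_k$, and its Hamiltonian densities are $h_k = g_{k+1}/(4k+2)$.

We need two classical facts \cite[Section 3.7]{Dickey}. Proofs are included in Appendix \ref{app-kdv}.

\begin{prop}\label{prop-kdv}
For all $i,j \geq 1$:
\begin{itemize}
\item[\rm a)] $\R_1\,\delta h_i = -g_i'\,\delta v$;
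\item[\rm b)] there is a polynomial $b_{ij}$ in $v_x,v_{xx},\ldots$ with $b_{ij}' = g_i' g_j$.
\end{itemize}
\end{prop}

\section{Pluri-Lagrangian structure of the PKdV hierarchy}

The two-form of \cite{SV} has the coefficients
\begin{align}
L_{1i} &= \tfrac12 v_x v_{t_i} - h_i && (i>1), \label{L1i}\\
L_{ij} &= \tfrac12 (v_{t_i} g_j - v_{t_j} g_i) + (a_{ij} - a_{ji}) - \tfrac12 (b_{ij} - b_{ji}) && (i,j>1), \label{Lij}
\end{align}
where
\[ a_{ij} = \sum_{\alpha\ge0} v_{x^\alpha t_j} \var[1]{h_i}{v_{x^{\alpha+1}}}. \]
Put $E_i = v_{t_i} - g_i$. Let $\cI$ be the ideal of the polynomial ring in the $v_I$ generated by $E_2,\ldots,E_N$ and all their total derivatives. As in \cite{SV}, we take $N \ge 3$.

\begin{thm}[\cite{SV}]\label{thm-kdv}
For the two-form \eqref{L1i}--\eqref{Lij}, the system \eqref{EL0}--\eqref{EL2} contains the PKdV equations $v_{t_2} = g_2, \ldots, v_{t_N} = g_N$. All its other equations are differential consequences of these, in the sense that their left hand sides lie in $\cI$.
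\end{thm}

\begin{proof}
We have $\mu_{ijk} = \delta M_{ijk}$, where $M_{ijk} = \D_k L_{ij} + \D_i L_{jk} + \D_j L_{ki}$. We first compute $M_{1jk}$, following \cite{SV}. By \eqref{division} and Proposition \ref{prop-kdv}a, $\delta h_j = -g_j'\,\delta v + \D_x\Q_1\delta h_j$. Substituting $v_{It_k}$ for $\delta v_I$ turns this into $a_{jk}' = \D_k h_j + g_j' v_{t_k}$. Hence, for distinct $j,k>1$,
\begin{align*}
\D_k L_{1j} - \D_j L_{1k} &= \tfrac12 (v_{t_j} v_{t_k}' - v_{t_k} v_{t_j}') - \D_k h_j + \D_j h_k, \\
\D_x L_{jk} &= \tfrac12 (v_{t_j}' g_k - v_{t_j} g_k' - v_{t_k}' g_j + v_{t_k} g_j' + g_j g_k' - g_k g_j') + \D_k h_j - \D_j h_k.
\end{align*}
The sum of these two lines is
\begin{equation}\label{double-zero}
M_{1jk} = \tfrac12 (E_j E_k' - E_k E_j').
\end{equation}

By the product rule, $\mu_{1jk} = \delta M_{1jk}$ has its coefficients in $\cI$. For distinct $i,j,k>1$, the definition of $\mu$ gives $\D_1\mu_{ijk} = \D_i\mu_{1jk} + \D_j\mu_{1ki} + \D_k\mu_{1ij}$. Dividing by $\D_1$, we find that
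\[ \mu_{ijk} = \Q_1\big( \D_i\mu_{1jk} + \D_j\mu_{1ki} + \D_k\mu_{1ij} \big) \]
has its coefficients in $\cI$ too. Since $\mu_{ijk}$ is antisymmetric in its indices, this covers all triples. By \eqref{master}, the left hand sides of \eqref{EL0}--\eqref{EL2} all lie in $\cI$.

Finally, given $j>1$, choose $k \neq 1,j$. The only variable $v_I$ in \eqref{double-zero} whose multi-index contains both $1$ and $k$ is $v_{xt_k}$, and its coefficient is $\frac12 E_j$ (compare \cite{Y}). Therefore $\R_j\Q_k\Q_1\,\mu_{jk1} = \frac12 E_j\,\delta v$. By the second line of \eqref{master}, $\frac12 E_j = 0$ is one of the equations \eqref{EL1}.
\end{proof}

\section{Conclusion}

Dividing $\mu_{ijk}$ in its three directions, one takes either the quotient or the remainder in each. Three remainders give zero. One, two and three quotients give the three families of multi-time Euler-Lagrange equations, which in \cite{SV} come from the faces, the edges and the vertex of a corner. The method is not tied to two-forms: Appendix \ref{app-degree} derives the equations in any degree from the same lemma.

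\appendix

\section{Proof of Proposition \ref{prop-kdv}}\label{app-kdv}

Both arguments are standard in the theory of the KdV resolvent, see \cite{Dickey}.

a) The series $G$ is invertible as a formal Laurent series in $z^{-1}$. Put $\varphi = \delta G/G$ and $\psi = G_z/G$. Applying $\delta$ and $\partial/\partial z$ to \eqref{resolvent}, and simplifying with \eqref{resolvent} itself, we get
\[ G(G\varphi')' - \tfrac14\varphi + 2G^2\delta v_x = 0, \qquad G(G\psi')' - \tfrac14\psi - zG^2 = 0. \]
Multiply the first equation by $\psi/G$, the second by $\varphi/G$, and subtract:
\[ z\,\delta G + 2G_z\,\delta v_x = (G\psi'\varphi - G\psi\varphi')'. \]
The coefficient of $z^{-2i-2}$ shows that $\delta g_{i+1} - (4i+2) g_i\,\delta v_x$ lies in the image of $\D_x$. Hence so does $\delta h_i + g_i'\,\delta v$, and the claim follows from $\R_1\D_x = 0$.

b) Differentiating \eqref{resolvent} with respect to $x$ and dividing by $G$ gives the Lenard recursion $g_{k+1}' = K g_k$, where $K = \D_x^3 + 4v_x\D_x + 2v_{xx}$. This operator satisfies
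\[ fKg + gKf = (fg'' - f'g' + f''g + 4v_x fg)'. \]
Writing $\sim$ for equality modulo $x$-derivatives of polynomials in $v_x,v_{xx},\ldots$, we obtain
\[ g_j g_i' = g_j K g_{i-1} \sim -g_{i-1} K g_j = -g_{i-1} g_{j+1}' \sim g_{j+1} g_{i-1}'. \]
After $i$ such steps we arrive at $g_{i+j}\,g_0' = 0$. \qed

\section{Forms of arbitrary degree}\label{app-degree}

This appendix is not used above. Let $1 \le d < N$ and $\cL = \sum_\rho L_\rho\,\d t_\rho$, where $\rho$ runs over the $d$-element subsets of $\{1,\ldots,N\}$ and $\d t_\rho$ is the wedge product in increasing order. Let $\delta_\rho/\delta u_I$ be the variational derivative in the directions of $\rho$. For $\sigma = \{i_0 < \ldots < i_d\}$ put $\epsilon(i_a,\sigma) = (-1)^a$, and let $I \setminus i$ be $I$ with its $i$-th entry lowered by one.

\begin{thm}[\cite{V1,SNC1}]
A field is critical for $\cL$ if and only if, for all $\sigma$ and $I$, it satisfies
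\begin{equation}\label{ELd}
\sum_{i \in \sigma,\ I \ni i} \epsilon(i,\sigma) \var[\sigma\setminus i]{L_{\sigma\setminus i}}{u_{I\setminus i}} = 0.
\end{equation}
\end{thm}

\begin{proof}
Put $\mu_\sigma = \sum_{i\in\sigma} \epsilon(i,\sigma)\,\D_i\,\delta L_{\sigma\setminus i}$. For $\tau\subset\sigma$, write $\D_\tau,\Q_\tau,\R_\tau$ for products over $i \in \tau$. By \eqref{rules},
\[ \Q_\tau\R_{\sigma\setminus\tau}\,\mu_\sigma = \sum_{i\in\tau} \epsilon(i,\sigma)\,\Q_{\tau\setminus i}\R_{\sigma\setminus\tau}\,\delta L_{\sigma\setminus i}. \]
By \eqref{QR}, the coefficients of this form are the left hand sides of \eqref{ELd} for those $I$ with $\{i \in \sigma \mid I \ni i\} = \tau$. By \eqref{division}, $\mu_\sigma = \sum_{\tau\subset\sigma} \D_\tau\Q_\tau\R_{\sigma\setminus\tau}\,\mu_\sigma$. So \eqref{ELd} is equivalent to $\mu_\sigma \approx 0$ for all $\sigma$. This is necessary, by Stokes' theorem on $(d+1)$-dimensional balls.

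For sufficiency, regard $\lambda = \sum_\rho \delta L_\rho\,\d t_\rho$ as an ordinary $d$-form with coefficients in the vector space of vertical one-forms. Let $e_i$ be the left wedge product with $\d t_i$, let $\iota_i$ be the contraction with $\partial/\partial t_i$, and let $\d = \sum_i e_i\D_i$. The hypothesis reads $\d\lambda \approx 0$. Since $e_j\iota_i + \iota_i e_j$ is the identity for $j=i$ and zero otherwise, Lemma \ref{lemma-div} gives the Koszul homotopy formula
\[ \d\,\iota_i\Q_i + \iota_i\Q_i\,\d = \id - \pi_i, \qquad \pi_i = e_i\iota_i\R_i. \]
Thus, up to $\approx$, each $\pi_i$ changes a closed form by an exact one. It also removes all terms that do not contain $\d t_i$, so $\pi_N\cdots\pi_1\lambda = 0$ because $d<N$. Hence $\lambda \approx \d\theta$ for some $\theta$, and the variation of the action on $S$ is $\int_{\partial S}\theta[u,w] = 0$.
\end{proof}

\end{document}
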